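# Rank and Heegaard gradients of amenable covers of 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** DeBlois, Friedl and Vidussi proved that the cyclic covers of a 3-manifold dual to a class φ have zero rank gradient, or zero Heegaard gradient, exactly when φ is fibered. We replace ℤ by an arbitrary infinite amenable quotient: both gradients vanish exactly when the kernel is locally free or a virtual fiber group. More generally, we decide when they vanish for every hyperfinite sequence of covers. Fibering is no longer the criterion, even for ℤ²-covers of closed hyperbolic manifolds. We also improve the exponent 1/4 in Lackenby's fibering theorem for regular covers to 1/2, and show that 1/2 is optimal.

## 1. Introduction

Throughout, $M$ is a compact, connected, orientable, irreducible 3-manifold with infinite fundamental group $\pi$, whose boundary is empty or consists of incompressible tori. Remark 4.3 disposes of all other compact orientable 3-manifolds.

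For a finite-index subgroup $\pi_n\le\pi$ we write $M_n$ for the corresponding cover and $d_n$ for its degree. We write $\operatorname{rk}$ for rank and $h$ for Heegaard genus. Recall that $\operatorname{rk}\pi_1N\le 2h(N)$, and that $\operatorname{rk}\pi_1N\le h(N)$ if $N$ is closed. The *rank gradient* and *Heegaard gradient* of $(M_n)$ are $\liminf \operatorname{rk}(\pi_n)/d_n$ and $\liminf h(M_n)/d_n$.

### Previous results

* DeBlois, Friedl and Vidussi [DFV] treat $\pi_n=\phi^{-1}(n\mathbb Z)$ for an epimorphism $\phi\colon\pi\to\mathbb Z$. If $\phi$ is fibered, rank and Heegaard genus are bounded. Otherwise both gradients are positive. For closed hyperbolic $M$, the Heegaard statement is due to Lackenby [La2].
* For closed hyperbolic $M$ and non-fibered $\phi$, DeBlois [De] bounds the rank gradient below by $1/(7\|\phi\|+2)$, where $\|\cdot\|$ is the Thurston norm.
* Lackenby [La1] proved that regular covers of a closed hyperbolic manifold with $h(M_n)=o(d_n^{1/4})$ eventually fiber over the circle.
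* Covers of closed hyperbolic manifolds of *bounded* Heegaard genus or rank were classified by Maher [Ma] and Biringer [Bi]. Biringer notes that every known chain with zero rank gradient is obtained by modifying a chain coming from a fibration over a 1-orbifold, and that it is unknown whether qualitatively different examples exist.

### New results

A *surface subgroup* is a subgroup isomorphic to the fundamental group of a closed orientable surface of genus at least 1. A subgroup of $\pi$ is a *virtual fiber subgroup* if it shares a finite-index subgroup with the fiber group of a finite cover of $M$ that is a closed surface bundle over $S^1$. Such subgroups exist only if $M$ is closed.

Normal subgroups $\pi_n$ *converge* to $K$ if each $g\in K$ lies in all but finitely many $\pi_n$, and each $g\notin K$ lies in only finitely many. For example, a descending chain converges to its intersection, and $\phi^{-1}(n\mathbb Z)$ converges to $\ker\phi$.

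**Theorem A.** *Let $K\trianglelefteq\pi$ with $\pi/K$ infinite and amenable, and let $\pi_n$ be finite-index normal subgroups converging to $K$.*

1. *If $K$ is locally free or a virtual fiber subgroup, then $\operatorname{rk}(\pi_n)/d_n\to0$ and $h(M_n)/d_n\to 0$.*
2. *Otherwise both gradients are positive. This part does not require amenability.*

For $\pi/K=\mathbb Z$ this gives the criterion of [DFV]; see Remark 4.2. Amenability cannot be dropped from the Heegaard statement in (1), since it fails for $K=1$ by [LLR].

We deduce Theorem A from a result about covers that need not be regular. For $H\le \pi$, let $\operatorname{fix}_n(H)$ be the number of points of $\pi_n\backslash\pi$ fixed by $H$. Call $(M_n)$ *hyperfinite* if for every $\varepsilon>0$ there is $k$ such that, for all large $n$, deleting at most $\varepsilon d_n$ edges from the Schreier graph of $\pi_n\backslash\pi$ leaves components with at most $k$ vertices.

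**Theorem B.** *For a hyperfinite sequence of finite covers with $d_n\to\infty$, the following are equivalent.*

1. $h(M_n)=o(d_n)$.
2. $\operatorname{rk}\pi_n=o(d_n)$.
3. *$b_1(\pi_n\cap\pi')=o(d_n)$ for every finite-index subgroup $\pi'\le\pi$.*
4. *$\operatorname{fix}_n(\Sigma)=o(d_n)$ for every surface subgroup $\Sigma\le\pi$ that is not a virtual fiber subgroup.*

*The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ do not require hyperfiniteness.*

For free abelian quotients there is a quantitative version. Its case $k=1$ is the "bounded or linear" dichotomy of [DFV].

**Theorem C.** *Let $\Psi\colon\pi\to\mathbb Z^k$ be onto, $k\geq 1$, with kernel $K$. For a finite-index subgroup $\Lambda\le\mathbb Z^k$, let $M_\Lambda$ be the associated cover and $\ell(\Lambda)$ the length of a shortest nonzero vector of $\Lambda$. If $K$ is locally free or a virtual fiber subgroup, then*
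$$h(M_\Lambda)\le C\,[\mathbb Z^k:\Lambda]/\ell(\Lambda)$$
*with $C$ independent of $\Lambda$. Thus, for $\Lambda=n\mathbb Z^k$ and any $\Psi$, rank and Heegaard genus are either both $O(n^{k-1})$ or both of order $n^k$.*

The last two theorems determine the growth rate of Heegaard genus that forces regular covers to fiber.

**Theorem D.** *For every closed hyperbolic $M$ there is $c>0$ such that every regular cover $N\to M$ of finite degree $d$ with $h(N)<c\sqrt d$ fibers over the circle.*

**Theorem E.** *There are a closed hyperbolic $M$ and an epimorphism $\Psi\colon\pi\to\mathbb Z^2$ with locally free kernel such that the following hold.*

1. *The regular covers $M_j$ given by $\Psi^{-1}(2^j\mathbb Z^2)$, $j\ge0$, satisfy $h(M_j)=O(\sqrt{d_j})$. None of them fibers over the circle or is a union of two twisted $I$-bundles.*
2. *For each epimorphism $\alpha\colon\pi\to\mathbb Z$ factoring through $\Psi$, both gradients of $(\alpha^{-1}(n\mathbb Z))_n$ are positive and at most $C/\|\alpha\|$, with $C$ independent of $\alpha$.*

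Part (1) shows that Theorem D is sharp. It also gives a chain with zero rank gradient in which no cover fibers over a 1-orbifold. Part (2) shows that DeBlois's bound has the optimal order. We do not address Biringer's more specific question of whether zero rank gradient forces the Cheeger constants to tend to zero.

Below, $c$ and $C$ denote positive constants that do not depend on the cover and may change from line to line.

## 2. Surfaces and splittings

**Lemma 2.1.** *Suppose $H\le\pi$ has infinite index and contains a virtual fiber subgroup. Then $H$, and every surface subgroup of $H$, is a virtual fiber subgroup.*

*Proof.* There is a fiber group $L\trianglelefteq\pi'$ with $[\pi:\pi']<\infty$, $\pi'/L\cong\mathbb Z$ and $[L:H\cap L]<\infty$. If $H\cap\pi'$ had nontrivial image in $\mathbb Z$, it would have finite index in $\pi'$. So $H\cap\pi'=H\cap L$, which proves the first claim.

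If $\Sigma\le H$ is a surface subgroup, then $\Sigma\cap L$ has finite index in $\Sigma$, so it is not free. It therefore has finite index in $L$. ∎

Call a one-edge splitting over a group $J$ *branching* if it is either

* an amalgam $A_1*_JA_2$ with $[A_1:J]\ge3$ and $[A_2:J]\ge2$, or
* an HNN extension in which at least one of the two edge inclusions is proper.

**Lemma 2.2.** *Let $N$ be a finite cover of $M$. Let $S\subset \operatorname{int}N$ be an embedded, closed, connected, orientable, $\pi_1$-injective surface of genus $g\ge1$.*

1. *If $\pi_1S$ is a virtual fiber subgroup, then $h(N)\le2g+1$.*
2. *Otherwise $S$ is boundary-parallel or defines a branching splitting of $\pi_1N$.*

*Proof.* Let $Z$ be a component of $N$ cut along $S$. By [He, Theorem 10.5], if a copy of $S$ in $\partial Z$ carries a finite-index subgroup of $\pi_1Z$, then $Z$ is either $S\times I$ (index 1) or a twisted $I$-bundle with boundary $S$ (index 2).

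In (1), $N$ is closed and aspherical. Since $\pi_1Z$ has cohomological dimension 2, it has infinite index. By Lemma 2.1, each $Z$ is an $I$-bundle. So either $S$ is a fiber, or $N$ is a union of two twisted $I$-bundles along $S$. The standard tubing constructions give Heegaard surfaces of genus $2g+1$ and $g+2$ respectively.

If $S$ is not boundary-parallel and the splitting is not branching, the quoted theorem again puts us in one of those two cases. Then $\pi_1S$ is a virtual fiber subgroup. This proves (2). ∎

We will use the theorem of Przytycki and Wise [PW]: *the fundamental group of a connected, properly embedded, $\pi_1$-injective surface in a compact 3-manifold is separable.* The idea of using separability to create loops in a dual graph goes back to Lubotzky [Lu]; compare [FV].

**Lemma 2.3.** *Suppose a finite-index subgroup $\Gamma\le\pi$ has a branching splitting over a separable subgroup $J$. Then there is a finite-index subgroup $\pi'\trianglelefteq\pi$ such that every finite-index $\Pi\le\pi$ satisfies*
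$$b_1(\Pi\cap\pi')\ \ge\ \frac{|\Pi\backslash\pi/J|}{6[\pi:\Gamma]}.$$

*Proof.* By separability, there is a map $q$ from $\Gamma$ onto a finite group such that the index inequalities defining "branching" still hold for the $q$-images of the vertex and edge groups.

Let $T$ be the Bass–Serre tree, and let $\Delta\le\ker q$ have finite index. The graph $\Delta\backslash T$ has $e=|\Delta\backslash\Gamma/J|$ edges. An edge inclusion $J\le A$ contributes at least $[q(A):q(J)]$ to the valence of each vertex of type $A$. So the graph has at most $e/3+e/2$ vertices in the amalgam case, and at most $2e/3$ in the HNN case. Hence
$$b_1(\Delta)\ge b_1(\Delta\backslash T)\ge |\Delta\backslash\Gamma/J|/6. \tag{2.1}$$

Let $\pi'$ be the normal core of $\ker q$ in $\pi$. The set $(\Pi\cap\pi')\backslash\pi$ has at least $|\Pi\backslash\pi/J|$ orbits under $J$, and at most $[\pi:\Gamma]$ orbits under $\Gamma$. Its point stabilizers are conjugates of $\Pi\cap\pi'$ and lie in $\ker q$. Apply (2.1) to a $\Gamma$-orbit containing the most $J$-orbits. ∎

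## 3. An upper bound for Heegaard genus

For a compact orientable 3-manifold $W$, possibly disconnected, let $\mu(W)$ be the least number of 1-handles in a handle decomposition of $W$ built from the empty set. We use the following elementary properties.

* $b_1(W)\le\mu(W)$, and $h(W)\le\mu(W)$ if $W$ is connected.
* $\mu$ is additive over components.
* Attaching a 2-handle does not increase $\mu$.
* Removing an open ball, or capping a boundary sphere, does not change $\mu$.

Compressing a surface to both sides is a classical device. The point of the next lemma is that $\mu$ can be controlled throughout.

**Lemma 3.1.** *Let $N$ be a finite cover of $M$, let $B\subset\operatorname{int}N$ be a compact 3-dimensional submanifold, and put $W=\overline{N\setminus B}$. There is another such pair $B^*,W^*$ with the following properties.*

1. *Each component of $\partial B^*$ is $\pi_1$-injective in $N$.*
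2. $\mu(W^*)\le\mu(W)$.
3. *The $\pi_1$-image in $\pi_1N$ of each component of $B^*$ is conjugate into that of a component of $B$.*
4. *If the inclusion of a surface subgroup into $\pi_1N$ factors, up to conjugacy, through the fundamental group of a component of $B$, then the same holds for $B^*$.*

*Proof.* We use two moves.

If $\partial B$ compresses in $B$, cut $B$ along a compressing disc. This attaches a 2-handle to $W$, so $\mu(W)$ does not increase.

Suppose instead that $\partial B$ compresses in a component $W_0$ of $W$. Temporarily cap off the boundary spheres of $W_0$. A minimal handle decomposition gives a Heegaard splitting $U\cup V$, where $U$ is a handlebody of genus at most $\mu(W_0)$ and the compression body $V$ contains the whole boundary.

By the disc version of Haken's lemma ([CG, Lemma 1.1]; see also [Sc, Proposition 3.6]), *some* compressing disc $D$ for the boundary meets the Heegaard surface in one circle and misses a complete disc system of $V$. Thus $D$ consists of a disc in $U$ and a vertical annulus in $V$. The manifold cut along $D$ is obtained from $U$ cut along $D\cap U$ by attaching 2- and 3-handles. So cutting along $D$ does not increase $\mu$.

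Isotope $D$ off the capping balls. Since $\partial N$ is incompressible, $\partial D$ lies in $\partial B$. The second move transfers a neighborhood of $D$ from $W$ to $B$.

Each move decreases the sum of the squares of the genera of the components of $\partial B$, so the process stops. The loop theorem and van Kampen's theorem then give (1), and we have checked (2).

Each move either cuts $B$ along a disc or attaches a 2-handle to $B$ inside $N$. Both operations preserve (3). Enlarging $B$ preserves (4). Cutting along a disc preserves (4) by the Kurosh theorem, since a surface group is freely indecomposable and not cyclic. ∎

We also need a standard consequence of irreducibility:

> $(*)$ If $N$ is cut along finitely many disjoint spheres, one piece is $N$ minus some open balls, and every other piece lies in a ball.

Indeed, each sphere bounds a ball, and since $N\neq S^3$ these balls are pairwise nested or disjoint.

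Fix a handle decomposition of $M$ with one 0-handle. Its 1-handles give generators $s_1,\dots,s_r$ of $\pi$, which we use for all Schreier graphs. The 0- and 1-handles of a finite cover $N$ correspond to the vertices and edges of its Schreier graph.

Given a set $E$ of edges and a vertex $v$, let $H_v\le\pi$ be the group of elements read along closed paths at $v$ that avoid $E$. Write $|\partial N|$ for the number of boundary components of $N$.

**Proposition 3.2.** *Suppose that every $H_v$ has infinite index in $\pi$, and that every surface subgroup of every $H_v$ is a virtual fiber subgroup. Then*
$$h(N)\le C\,(|E|+|\partial N|+1),$$
*where $C$ depends only on the handle decomposition of $M$.*

*Proof.* Regard $N$ as the union of the lifted handles and an external collar $\partial N\times I$. Form $B$ from the union of the handles by deleting the 1-handles in $E$, the 2-handles running over them, and the 3-handles that meet a deleted handle. The $\pi_1$-images of the components of $B$ are the groups $H_v$, up to conjugacy.

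The manifold $W=\overline{N\setminus B}$ is built from the collar by attaching the deleted handles upside down. Each collar component $T^2\times I$ needs two 1-handles. The other 1-handles of $W$ are the deleted 2-handles, of which there are at most $C|E|$. So
$$\mu(W)\le 2|\partial N|+C|E|.$$
Now apply Lemma 3.1.

Suppose $\partial B^*$ consists of spheres. By $(*)$, some component of $B^*$ or $W^*$ is $N$ minus balls. It cannot be a component of $B^*$, because each $H_v$ has infinite index. Hence $h(N)\le\mu(N)\le\mu(W^*)\le\mu(W)$.

Otherwise $\partial B^*$ has a component $S$ of genus $g\ge1$. Its group is conjugate into some $H_v$, so it is a virtual fiber subgroup. Since $S\subset\partial W^*$, duality gives $g\le b_1(W^*)\le\mu(W)$. By Lemma 2.2(1), $h(N)\le2\mu(W)+1$. ∎

## 4. Proofs of Theorems A, B and C

### Proof of Theorem B

**(1)⇒(2)⇒(3).** We have $b_1(\pi_n\cap\pi')\le[\pi:\pi']\operatorname{rk}\pi_n\le2[\pi:\pi']\,h(M_n)$.

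**(3)⇒(4).** Suppose that $\Sigma$ is a surface subgroup, not a virtual fiber subgroup, with $\operatorname{fix}_n(\Sigma)\ge cd_n$ along a subsequence. Represent $\Sigma$ by a based simplicial map of a closed surface into the interior of a triangulation of $M$.

For each fixed point $v$ of $\Sigma$, this map has a lift to $M_n$ based at $v$. Let $B_v$ be a regular neighborhood of the image of the lift. That image has boundedly many simplices, so the image of $\pi_1(B_v,v)$ in $\pi$ is generated by edge loops of bounded length. Only finitely many subgroups arise in this way, and the subgroup arising from $v$ fixes $v$.

After passing to a further subsequence, one of these subgroups $H\supseteq\Sigma$ therefore satisfies $\operatorname{fix}_n(H)\ge cd_n$. As $d_n\to\infty$, it has infinite index.

Fix one cover $N$ and one $B=B_v\subset N$ realizing $H$, and apply Lemma 3.1. Let $B_0$ be a component of $B^*$ through which $\Sigma$ factors. It does not lie in a ball. Nor is it $N$ minus balls, since its $\pi_1$-image is conjugate into $H$. By $(*)$, it has a boundary component $S$ of positive genus.

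The group $J=\pi_1S$ is conjugate into $H$. Hence, along our subsequence,
$$|\pi_n\backslash\pi/J|\ge\operatorname{fix}_n(J)\ge cd_n .$$
By Lemma 2.1, $J$ is not a virtual fiber subgroup, since otherwise $\Sigma$ would be one. Lemma 2.2(2) leaves two cases.

If $S$ defines a branching splitting, then [PW] and Lemma 2.3 show that (3) fails.

If $S$ is boundary-parallel, then $J$ has some finite index $m$ in a peripheral subgroup $P$ of $\pi$. Each fixed point of $J$ lies in a $P$-orbit of size at most $m$, and distinct $P$-orbits give distinct boundary tori of $M_n$. So $b_1(M_n)\ge|\partial M_n|\ge cd_n/m$, and again (3) fails.

**(4)⇒(1).** We first show $|\partial M_n|=o(d_n)$. Let $P\cong\mathbb Z^2$ be a peripheral subgroup and fix $m$. There are finitely many subgroups of index at most $m$ in $P$, and (4) applies to each of them. Hence only $o(d_n)$ of the $P$-orbits have size at most $m$. There are at most $d_n/m$ other orbits. Let $m\to\infty$.

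Now fix $\varepsilon>0$. Choose $k$ and edge sets $E_n$ with $|E_n|\le\varepsilon d_n$ as in the definition of hyperfiniteness. The groups $H_v$ belong to a finite list depending only on $k$. Each $H_v$ lies in a subgroup of index $d_n$, so for large $n$ all those that occur have infinite index.

Call $v$ *bad* if $H_v$ contains a surface subgroup that is not a virtual fiber subgroup. This depends only on the component containing $v$. By (4) and the finiteness of the list, there are $o(d_n)$ bad vertices.

Add all edges of bad components to $E_n$. This makes $H_v$ trivial at the bad vertices and changes nothing elsewhere. Proposition 3.2 gives $h(M_n)\le C\varepsilon d_n+o(d_n)$. Since $C$ is independent of $\varepsilon$, (1) follows. ∎

### Amenability gives hyperfiniteness

The next lemma is a standard finite form of the Ornstein–Weiss theorem. Følner methods were applied to rank gradient in [AJN]. We include a proof, using Broder's random-minimum trick, because we need its quantitative form.

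**Lemma 4.1.** *Let $K\trianglelefteq\pi$. Let $F\subset\pi$ be a finite nonempty set mapping bijectively to $\bar F\subset\pi/K$, with $|s_i\bar F\,\triangle\,\bar F|\le\delta|F|$ for all $i$. Let $\Omega$ be a finite right $\pi$-set on which every element of $K$ of the form $s_iff'^{-1}$, with $f,f'\in F$, acts trivially.*

*Then one can delete at most $r\delta|\Omega|$ edges from the Schreier graph of $\Omega$ so that each remaining component has its vertices in a set $wF^{-1}$, $w\in\Omega$.*

*Proof.* For $v\in\Omega$ put
$$A_v=\{(w,j)\ :\ w\in\Omega,\ 1\le j\le\#\{f\in F: vf=w\}\}.$$
Then $|A_v|=|F|$, and the hypothesis gives $|A_v\triangle A_{vs_i}|\le\delta|F|$.

Order $\Omega\times\{1,\dots,|F|\}$ uniformly at random, and label $v$ by the least element of $A_v$. The labels of $v$ and $vs_i$ differ with probability $|A_v\triangle A_{vs_i}|/|A_v\cup A_{vs_i}|\le\delta$. So for some order, at most $r\delta|\Omega|$ edges join different labels. Delete those edges. A vertex labelled $(w,j)$ lies in $wF^{-1}$. ∎

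In particular, if $\pi/K$ is amenable, then any sequence of finite-index subgroups containing $K$ is hyperfinite, whether or not they are normal. So is any sequence of finite-index normal subgroups converging to $K$.

### Proof of Theorem A

Since $\pi/K$ is infinite, $d_n\to\infty$. For a surface subgroup $\Sigma$ and all large $n$, we have $\operatorname{fix}_n(\Sigma)=d_n$ if $\Sigma\le K$, and $\operatorname{fix}_n(\Sigma)=0$ otherwise.

So condition (4) of Theorem B, along any subsequence, says that every surface subgroup of $K$ is a virtual fiber subgroup. By Lemma 2.1, this holds exactly when $K$ is a virtual fiber subgroup or contains no surface subgroup.

A finitely generated infinite-index subgroup of $\pi$ is either free or contains a surface subgroup. This is the standard consequence of Scott's core theorem obtained by compressing the boundary of a compact core; compare [FF]. Hence $K$ contains no surface subgroup if and only if it is locally free.

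Part (1) now follows from Lemma 4.1 and Theorem B. Part (2) follows by applying $(1)\Rightarrow(2)\Rightarrow(4)$ to subsequences. ∎

### Proof of Theorem C

Put $d=[\mathbb Z^k:\Lambda]$ and $\ell=\ell(\Lambda)$, so $\ell\le d$. Lifting handles gives $h(M_\Lambda)\le rd$, so we may assume $\ell$ is large.

Apply Lemma 4.1 to $\Omega=\mathbb Z^k/\Lambda$, with $\bar F$ a cube of side $\lfloor\ell/(2\sqrt k)\rfloor$. We can take $\delta\le C/\ell$, so the deleted set $E$ has at most $Cd/\ell$ edges.

Consider a component lying in $w-\bar F$. If an edge labelled $s_i$ runs from $w-f$ to $w-f'$, then $\Psi(s_i)-f+f'$ is a vector of $\Lambda$ of length less than $\ell$, and so is zero. Summing along closed paths shows that $H_v\le K$ for all $v$. By Lemma 2.1, the hypotheses of Proposition 3.2 hold.

If $\partial M\ne\emptyset$, then $K$ is locally free, so each peripheral subgroup contains an element $p$ with $\Psi(p)\ne0$. Its order in $\mathbb Z^k/\Lambda$ is at least $\ell/|\Psi(p)|$. Thus $|\partial M_\Lambda|\le Cd/\ell$.

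Proposition 3.2 gives the bound. The dichotomy for $n\mathbb Z^k$ follows from this bound and Theorem A(2). ∎

**Remark 4.2.** Let $K$ be the kernel of an epimorphism $\phi\colon\pi\to\mathbb Z$. If $\phi$ is fibered, then $K$ is free or a closed fiber group, so we are in case (1) of Theorem A.

If $\phi$ is not fibered, take a non-separating component $S$ of an incompressible dual surface, and put $J=\pi_1S\le K$. The HNN splitting over $J$ is branching. Otherwise $J$ would be normal with quotient $\mathbb Z$, so $K=J$ would be finitely generated, contradicting Stallings' fibering theorem. Since $|\phi^{-1}(n\mathbb Z)\backslash\pi/J|=n$, Lemma 2.3 and [PW] give positive rank gradient. So we are in case (2).

**Remark 4.3.** The equivalence of (1) and (2) in Theorem B holds for every compact connected orientable 3-manifold. First cap off boundary spheres.

* If a boundary component has genus at least 2, then $b_1(M_n)\ge-d_n\chi(M)$ grows linearly.
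* If $\pi$ is a nontrivial free product other than $\mathbb Z/2*\mathbb Z/2$, then residual finiteness and the proof of Lemma 2.3, with $J=1$, give linear growth of rank.
* The only remaining manifolds with infinite $\pi$ not already covered are $S^1\times D^2$, $S^1\times S^2$ and $\mathbb{RP}^3\#\mathbb{RP}^3$. Their finite covers have Heegaard genus at most 2.

## 5. Proof of Theorem D

We use four published results.

**(a)** [La1, Theorem 9 and Proposition 10]. Let $N$ be a regular cover of degree $d$ of a fixed closed hyperbolic $M$. The Cayley graph of the deck group has Cheeger constant at most $C\,h(N)/d$.

**(b)** A consequence of [BT, Theorem 4.1]. Let $G_n$ be finite groups with generating sets of bounded size, with $|G_n|\to\infty$ and with diameters $D_n\ge|G_n|^{1/2}$. Then there are normal subgroups $H_n$, contained in balls of radius $o(D_n)$ about the identity, such that $G_n/H_n$ has an abelian subgroup of bounded index.

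**(c)** [De]. Let $S$ be a connected, two-sided, non-separating incompressible surface of genus $g$ in a closed orientable hyperbolic 3-manifold. If $S$ is not a fiber, the action on its Bass–Serre tree is $(14g-12)$-acylindrical.

**(d)** [We]. If a finitely generated, non-cyclic, freely indecomposable group $G$ acts minimally and $k$-acylindrically on a tree, then the quotient graph has at most $1+2k(\operatorname{rk}G-1)$ vertices.

Suppose Theorem D fails. Then there are non-fibered regular covers $M_n$ with $h(M_n)=o(\sqrt{d_n})$. In particular $d_n\to\infty$. Let $G_n=\pi/\pi_n$, with diameter $D_n$.

**Step 1: the diameter is large.** If $A\subset G_n$ and $|A|\le d_n/2$, averaging gives $g\in G_n$ with $|Ag\setminus A|\ge|A|/2$. Writing $g$ as a word of length at most $D_n$ shows that at least $|A|/(2D_n)$ edges leave $A$. So (a) gives
$$D_n\ge c\,d_n/h(M_n).\tag{5.1}$$
In particular $D_n\ge\sqrt{d_n}$ for large $n$, and (b) applies.

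**Step 2: a long cyclic direction.** The preimages in $\pi$ of the abelian subgroups from (b) have bounded index. After passing to a subsequence, they all equal one subgroup $\Gamma$, which contains every $\pi_n$.

For large $n$, the group $G_n/H_n$ has diameter at least $D_n/2$. Using fixed coset representatives for $\Gamma$, it follows that the abelian image of $\Gamma$ in $G_n/H_n$ has diameter at least $cD_n$ with respect to fixed generators of $\Gamma$.

Let $\Lambda_n$ be the image of $\pi_n$ in $H_1(\Gamma)/\text{torsion}=\mathbb Z^b$. The torsion subgroup is a fixed finite group. Hence $b\ge1$, and the flat torus $\mathbb R^b/\Lambda_n$ has diameter at least $cD_n$.

By the classical transference theorem, the covering radius of a lattice times the length of a shortest nonzero dual vector is bounded in terms of the dimension. So some nonzero linear form of norm at most $C/D_n$ is integral on $\Lambda_n$. Rescale it to a primitive class $\phi_n\colon\Gamma\to\mathbb Z$. Then $\phi_n(\pi_n)=m_n\mathbb Z$ with
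$$m_n\ge cD_n|\phi_n|\ge cD_n\|\phi_n\|.\tag{5.2}$$
Here $\|\cdot\|$ is the Thurston norm of the fixed cover $M_\Gamma$.

**Step 3: the rank is large.** Let $S$ be a non-separating component of an incompressible norm-minimizing surface dual to $\phi_n$ in $M_\Gamma$. It is not a fiber, since $M_n$ covers $M_\Gamma$ and does not fiber. By (c), the action on its tree $T$ is $k$-acylindrical for some $k\le7\|\phi_n\|+2$.

The finite-index subgroup $\pi_n$ acts minimally on $T$. Since $\pi_1S\le\ker\phi_n$, the graph $\pi_n\backslash T$ has at least $m_n$ edges. Its first Betti number is at most $\operatorname{rk}\pi_n$. So (d) gives
$$m_n\le(2k+1)\operatorname{rk}\pi_n\le C\|\phi_n\|\operatorname{rk}\pi_n.$$
Together with (5.1) and (5.2), this yields
$$h(M_n)\ge\operatorname{rk}\pi_n\ge cD_n\ge c\,d_n/h(M_n).$$
This contradicts $h(M_n)=o(\sqrt{d_n})$. ∎

## 6. Proof of Theorem E

### 6.1 A building block

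Let $R\subset S^3$ consist of two discs in a plane, joined by three parallel vertical bands, each with one full twist of the same handedness. This is a pair of pants. Its boundary is the alternating pretzel link $P(2,2,2)=6^3_1$, whose complement is the hyperbolic "magic manifold".

Let $X_0$ be the link exterior cut along $R$. It is a genus two handlebody. Its boundary consists of two copies $R_+,R_-$ of $R$ and a union $A$ of three annuli.

The Wirtinger meridians of the bands give $\pi_1X_0=\langle x_1,x_2,x_3\mid x_1x_2x_3\rangle$. A path running down band $i$ on the $+$ side winds once around that band. So, for the appropriate handedness, the loop on $R_+$ that goes down band $i$ and up band $j$ represents $x_ix_j^{-1}$. Put $a=x_1x_2^{-1}$, $b=x_3x_2^{-1}$ and $x=x_2$. Then
$$\pi_1X_0=\langle a,b,x\mid ax^2bx\rangle,\qquad \pi_1R_+=\langle a,b\rangle.\tag{6.1}$$
Define $\psi_0\colon\pi_1X_0\to\mathbb Z$ by $\psi_0(a)=1$, $\psi_0(b)=-1$, $\psi_0(x)=0$. Its values on $x_1,x_2,x_3$ are $1,0,-1$.

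The half-turn about the core of the middle band exchanges $R_+$ and $R_-$. In homology it exchanges $x_1$ and $x_3$, so it sends $\psi_0$ to $-\psi_0$. Thus $(X_0,R_-,-\psi_0)$ has the same description as $(X_0,R_+,\psi_0)$.

By (6.1), the maps $H_1(R_\pm)\to H_1(X_0)$ are injective with cokernel $\mathbb Z/3$. So the image of $\pi_1R_\pm$ is a free group of rank two, and $R_\pm$ is $\pi_1$-injective.

By Adams [Ad], an incompressible properly embedded thrice-punctured sphere in a finite-volume hyperbolic 3-manifold is isotopic to a totally geodesic one. Hence $X_0\setminus A$ has a finite-volume hyperbolic metric with totally geodesic boundary.

### 6.2 The manifold

Let $P$ be another pair of pants. Glue $P\times I$ to $X_0$ by identifying $\partial P\times I$ with $A$, so that the result $X$ is orientable. Its boundary consists of two genus two surfaces $S_\pm=R_\pm\cup P$. The manifold $X$ is irreducible, and $S_\pm$ are $\pi_1$-injective by the normal form theorem for graphs of groups.

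Let $Y=X\cup_{S_-}\bar X$ be the double of $X$ along $S_-$. Then $Y=Y_0\cup(P\times I)$, where $Y_0=X_0\cup_{R_-}\bar X_0$. Use the reflection of $Y$ to identify both of its boundary components with $S:=S_+$.

The classes $e_1=[a]$ and $e_2=[a]+[b]$ form a basis of the Lagrangian summand $H_1(R_+)$ of $H_1(S)$. Extend them to a symplectic basis $e_1,e_1',e_2,e_2'$.

Every element of $\mathrm{Sp}(4,\mathbb Z)$ is induced by a pseudo-Anosov map [Pa]. Choose a pseudo-Anosov $f\colon S\to S$ that acts as the identity on $U_1=\langle e_1,e_1'\rangle$ and as $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ on $U_2=\langle e_2,e_2'\rangle$. Note that $f_*-1$ is invertible on $U_2$.

Let $M$ be obtained by attaching $S\times I$ to the two boundary components of $Y$, using the identity at one end and $f$ at the other. It is closed, orientable and Haken. Let $\phi\colon\pi\to\mathbb Z$ be dual to $S$, and fix $t\in\pi$ with $\phi(t)=1$.

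**Homology.** The inclusions of $S_-$ and of the two boundary components into $Y$ are $\mathbb Z[1/3]$-homology equivalences. The reflection fixes $S_-$ pointwise, so it acts trivially on $H_*(Y;\mathbb Z[1/3])$. Therefore
$$H_1(\ker\phi;\mathbb Z[1/3])=H_1(S;\mathbb Z[1/3]),\quad\text{with } t \text{ acting as } f_*^{\pm1}.\tag{6.2}$$
So $b_1(M)=3$, and the classes in $H^1(S;\mathbb Q)$ that extend over $M$ are those vanishing on $U_2$.

In particular, every $\alpha\in H^1(M;\mathbb Q)$ satisfies $\alpha(a)+\alpha(b)=0$, and hence $\alpha(x)=0$ by (6.1). Using the reflection, we get
$$\alpha=\alpha(a)\,\psi_0\quad\text{on both } X_0 \text{ and } \bar X_0.\tag{6.3}$$

**Hyperbolicity.** By §6.1, the double of $Y_0$ along $R_+\cup\bar R_+$ is hyperbolic of finite volume. The double of $Y$ is the union of this manifold and $P\times S^1$, and this is its JSJ decomposition. So $Y$ is atoroidal, with characteristic submanifold $P\times I$. Every essential annulus in $Y$ is therefore isotopic to $\gamma\times I$ for a component $\gamma$ of $\partial P$.

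An incompressible torus in $M$, isotoped to meet $S$ minimally, would be cut into such annuli. Then $f$ would permute a finite nonempty set of isotopy classes of essential curves, which is impossible.

A closed irreducible Seifert manifold with $b_1=3$ contains an incompressible torus, so $M$ is not Seifert fibered. By Thurston's hyperbolization theorem, $M$ is hyperbolic.

### 6.3 The kernel is locally free

Let $\psi\in H^1(M;\mathbb Q)$ take the value 1 on $e_1$ and vanish on $e_1'$, $U_2$ and $t$. By (6.3), it restricts to $\psi_0$ on $X_0$ and $\bar X_0$.

The infinite cyclic cover defined by $\phi$ is built from a lift of $S$ by adding copies of $X$ and $\bar X$ one at a time. Each step amalgamates the current fundamental group with $\pi_1X_0$ over $\pi_1R_+$ or $\pi_1R_-$. By §6.1, in either case the step has the form
$$G\ \le\ G'=(G*\langle x\rangle)/\langle\!\langle ax^2bx\rangle\!\rangle,$$
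where $a,b\in G$, $\psi(a)=-\psi(b)=\pm1$ and $\psi(x)=0$. In particular, $\psi$ is integer-valued, and $\Psi=(\phi,\psi)$ maps $\pi$ onto $\mathbb Z^2$.

Let $\hat G$ and $\hat G'$ be the kernels of $\psi$ on $G$ and $G'$. Put $y_i=a^ixa^{-i}$ and $c_i=a^{i+1}ba^{-i}\in\hat G$. The Reidemeister–Schreier method gives
$$\hat G'=\langle\, \hat G,\ y_i\ (i\in\mathbb Z)\mid y_{i+1}^2\,c_i\,y_i=1\ (i\in\mathbb Z)\,\rangle .$$
Thus $\hat G'$ is the direct limit of the groups $\hat G*\langle y_i\rangle$ under the injective maps that fix $\hat G$ and send $y_i$ to $c_i^{-1}y_{i+1}^{-2}$. So if $\hat G$ is locally free, then $\hat G'$ is too.

The initial kernel has infinite index in $\pi_1S$, so it is free. By induction, $\ker\Psi$ is an ascending union of locally free groups. Hence it is locally free.

### 6.4 No class on $M$ has finitely generated kernel

Let $\alpha\colon\pi\to\mathbb Z$ be onto, and put $m=\alpha(a)$. Use homology with coefficients in $\mathcal R=\mathbb Z[u^{\pm1}]$ twisted by $\alpha$.

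The Fox derivative of $ax^2bx$ with respect to $x$ is $a+ax+ax^2b$. By (6.3), it maps to $2u^m+1$. So
$$H_1(X_0,R_+;\mathcal R)=\mathcal R/(2u^m+1).$$
This is not finitely generated as an abelian group. It contains $\mathbb Z[1/2]$ if $m\ne0$, and equals $\mathbb F_3[u^{\pm1}]$ if $m=0$.

Folding retracts $(Y_0,\partial Y_0)$ onto $(X_0,R_+\cup A)$, compatibly with $\alpha$ by (6.3). Put $V=\overline{M\setminus Y_0}$. Then $H_1(M,V;\mathcal R)=H_1(Y_0,\partial Y_0;\mathcal R)$ is also not finitely generated as an abelian group.

The space $V$ is connected, and $\alpha$ is nonzero on it, because either $\alpha|_S\ne0$ or $\alpha=\pm\phi$. So $H_0(V;\mathcal R)$ is a finitely generated abelian group. The exact sequence
$$H_1(M;\mathcal R)\to H_1(M,V;\mathcal R)\to H_0(V;\mathcal R)$$
now shows that $H_1(\ker\alpha)=H_1(M;\mathcal R)$ is not finitely generated.

### 6.5 Every finite 2-group quotient of $\pi$ is abelian

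Let $q\colon\pi\to G$ be an epimorphism onto a finite 2-group, and put $L=q(\ker\phi)$. Then $L^{\rm ab}$ is a quotient of the module (6.2).

The operator $t-1$ is nilpotent on $L^{\rm ab}$ and invertible on $U_2$, so $U_2$ maps to zero. Hence $L^{\rm ab}$ is generated by the image of $U_1$, and $t$ acts trivially on it.

Choose standard generators $a_1,b_1,a_2,b_2$ of $\pi_1S$ representing $e_1,e_1',e_2,e_2'$. Since $L$ is nilpotent, it is generated by $q(a_1)$ and $q(b_1)$. Also $q(a_2),q(b_2)\in[L,L]$.

The relation $[a_1,b_1][a_2,b_2]=1$ now puts $q([a_1,b_1])$ in $[L,[L,L]]$. So $[L,L]=[L,[L,L]]$, and $L$ is abelian. Since $t$ acts trivially on $L$, the group $G$ is abelian.

### 6.6 Conclusion

Put $\pi_j=\Psi^{-1}(2^j\mathbb Z^2)$, so $d_j=4^j$. By §6.3 and Theorem C, $h(M_j)\le C2^j=C\sqrt{d_j}$.

If $\Delta\trianglelefteq\pi_j$ has index a power of 2, then so does its normal core in $\pi$. By §6.5, $\Delta$ contains $[\pi,\pi]$. So every homomorphism from $\pi_j$ to a group that is residually a finite 2-group kills $[\pi,\pi]$.

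In particular, $\pi_j$ does not surject onto $\mathbb Z/2*\mathbb Z/2$. Thus $M_j$ is not a union of two twisted $I$-bundles.

It also follows that every epimorphism $\beta\colon\pi_j\to\mathbb Z$ is a rational multiple of the restriction of an epimorphism $\alpha\colon\pi\to\mathbb Z$. Then $\ker\beta$ has finite index in $\ker\alpha$, so by §6.4 it is not finitely generated. Thus $M_j$ does not fiber. This proves (1).

For (2), write $\alpha=p\phi+q\psi$ with $p,q$ coprime integers. The class $\alpha$ is not fibered, so both gradients are positive by Remark 4.2. For large $n$, the index $n$ lattice $\{(y,z):py+qz\in n\mathbb Z\}$ has shortest vector $(-q,p)$. By Theorem C, both gradients are at most $C/\sqrt{p^2+q^2}$. Since $\|\alpha\|\le|p|\,\|\phi\|+|q|\,\|\psi\|$, this proves (2). ∎
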